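\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem*{theorem*}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{corollary}[proposition]{Corollary}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\numberwithin{proposition}{section}
\numberwithin{equation}{section}

\newcommand{\bC}{\mathbf{C}}
\newcommand{\bA}{\mathbf{A}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\oT}{\overline{T}}
\newcommand{\oS}{\overline{S}}
\DeclareMathOperator{\Der}{Der}
\DeclareMathOperator{\Diff}{Diff}
\DeclareMathOperator{\Fitt}{Fitt}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Proj}{Proj}
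\DeclareMathOperator{\rank}{rank}

\begin{document}

\title{Generators and syzygies of the sheaf of derivations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
  Consider a $d$-dimensional complex variety at the generic point of a codimension~$c$ component of its singular locus.  We show that at least $d+c-2$ vector fields are needed to span the tangent bundle on the punctured neighbourhood ($d+c-1$ always suffice), and that the $i$-th syzygy module of the derivations has rank at least $c-i-1$.  For a normal variety, the differential operators form a finite module over the algebra generated by derivations exactly when the derivations have analytic spread $d+c-2$.
\end{abstract}

\maketitle

\section{Introduction}
\label{sec:intro}

In Wise's approach to deformation theory \cite{Wise1,Wise2}, the basic object attached to a commutative ring is a sheaf of derivations.  Its higher cohomology contains the deformations and obstructions.  Its sections form the ordinary module of derivations, and two classical conjectures ask how far this module reflects a singularity in characteristic zero.  The Zariski--Lipman conjecture \cite{Lipman65} predicts that the module is not free at a singular point.  Nakai's conjecture \cite{MV}, which implies it \cite{Becker,Rego}, predicts that the derivations at a singular point do not generate all differential operators.

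A recent preprint \cite{OpenAI} gives a normal surface violating the first conjecture, and therefore both (see also \cite{Correa}).  In higher codimension the situation is different.  The Zariski--Lipman conjecture was proved by van Straten and Steenbrink \cite{vSS} for isolated singularities of dimension at least~$3$, and by Flenner \cite{Flenner} whenever the singular locus has codimension at least~$3$.  For a variety of dimension $d$, their conclusion is that $d$ derivations cannot generate all of the others.  More is known for special classes, such as quasihomogeneous complete intersections \cite{GS}, but we know of no better bound valid for all singularities.

We shall see that the bound grows with the codimension $c$ of the singular locus.  In Section~\ref{sec:generators} we prove that at least $d+c-2$ derivations are needed, even to generate the tangent bundle on the punctured neighbourhood of a generic singular point.  As $d+c-1$ derivations always suffice for that purpose, this determines the number to within one.  Flenner's case of the Zariski--Lipman conjecture is the case $c=3$ of the bound.  The idea is to apply his extension theorem for differential forms to a partial compactification of the cotangent bundle, where the form to be extended is the tautological one.

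Section~\ref{sec:syzygies} continues the estimate along the minimal free resolution: the $i$-th syzygy module has rank at least $c-i-1$.  We lift the identity of the tangent bundle to a hypercohomology class on a resolution of singularities, and then show that this class has an impossible residue.  The lifting combines Steenbrink's vanishing theorem \cite{Steenbrink} with Le Potier's passage from vector bundles to line bundles \cite{LePotier}.  The residue argument is adapted from~\cite{vSS}.

In Section~\ref{sec:operators} we turn to Nakai's conjecture.  The analytic spread of the module of derivations is either $d+c-2$ or $d+c-1$, by Section~\ref{sec:generators}.  For a normal variety, we show that the smaller value occurs exactly when the differential operators are a finite module over the algebra generated by derivations.  We have not been able to decide whether the smaller value ever occurs when $c \geq 3$.  Thus we do not prove Nakai's conjecture for normal varieties that are smooth in codimension~$2$; we reduce it to the exclusion of that one value.

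\section{Notation and review of known results}
\label{sec:notation}

Varieties are reduced and irreducible.  Let $X$ be a complex variety of dimension~$d$, and let $Z$ be an irreducible component of its singular locus, with codimension $c$ and generic point $x$.  All of our statements concern the local ring $R = \cO_{X,x}$, so we may assume that $X$ is affine and that $Z$ is its entire singular locus.  We write $\fm$, $\kappa$ and $K$ for the maximal ideal, residue field and fraction field of $R$, and set
\begin{equation*}
  T = \Der_{\bC}(R,R), \qquad U = \Spec R \smallsetminus \{ \fm \} .
\end{equation*}
The restriction $T_U$ is a vector bundle of rank $d$.  A submodule $M \subset T$ has finite colength if and only if it generates this bundle.

The \emph{Rees algebra} $\cR(M)$ of such a submodule is the image of $\Sym_R M$ in $\Sym_K(T \otimes_R K)$.  The \emph{analytic spread} $\ell(M)$ is the dimension of $\cR(M) \otimes_R \kappa$.  It is at most the number of generators of $M$.  By the dimension formula, the closed fiber of $\Spec \cR(M) \rightarrow \Spec R$ has codimension $d + c - \ell(M)$, and the same holds for the normalization.  In particular,
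\begin{equation} \label{eqn:upper}
  \ell(M) \leq d + c - 1 .
\end{equation}

We shall use the following two theorems.

\begin{theorem*}[Flenner \cite{Flenner}]
  Let $W$ be a normal complex variety whose singular locus has codimension at least $3$.  Every regular $1$-form on the smooth locus of $W$ extends to a regular $1$-form on any resolution of singularities of $W$.
\end{theorem*}

\begin{theorem*}[Steenbrink \cite{Steenbrink}]
  Let $f : Q \rightarrow Q_0$ be a proper birational morphism of $n$-dimensional varieties over a field of characteristic zero, with $Q$ smooth.  Suppose that $f$ is an isomorphism over the complement of a closed subset whose reduced preimage $\Delta$ is a simple normal crossings divisor.  Then
  \begin{equation*}
    R^j f_\ast \bigl( \Omega^b_Q(\log \Delta)(-\Delta) \bigr) = 0 \qquad \text{for $b + j > n$.}
  \end{equation*}
\end{theorem*}

Steenbrink works over $\bC$; the statement over other fields follows by flat base change.  We also use two results of Seidenberg.  A derivation of a noetherian $\mathbf{Q}$-algebra that preserves an ideal also preserves the minimal primes of that ideal \cite{Seidenberg67}.  If the algebra is a domain, its derivations preserve its integral closure \cite{Seidenberg66}.

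\begin{lemma} \label{lem:blowup}
  There is a projective birational morphism $Y_0 \rightarrow \Spec R$, with $Y_0$ normal, that is an isomorphism over $U$ and has the following properties:
  \begin{enumerate}
  \item $\fm \cO_{Y_0} = \cO_{Y_0}(-D)$ for an effective Cartier divisor $D$;
  \item the subsheaf $\oT = \cO_{Y_0} \cdot T$ of $T \otimes_R K$ is locally free of rank $d$;
  \item every $\theta \in T$ preserves $\cO_{Y_0}$ and the prime ideal of each component of $D$.
  \end{enumerate}
\end{lemma}

Let $\theta \in T$, and let $N$ be either $\Omega_{R/\bC}$ or $T$.  The Lie derivative $L_\theta$ defines an automorphism $1 + \epsilon L_\theta$ of $N[\epsilon]/(\epsilon^2)$, semilinear with respect to the automorphism $1 + \epsilon \theta$ of $R[\epsilon]/(\epsilon^2)$.  Fitting ideals commute with base change, so $\theta$ preserves the Fitting ideals of $N$.  Since $\Fitt_d(\Omega_{R/\bC})$ is $\fm$-primary, $\theta$ preserves $\fm$.  It therefore preserves the $\fm$-primary ideal $J = \fm \Fitt_d(T)$.

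Take $Y_0$ to be the normalized blow-up of $J$.  Both factors of $J$ become invertible on $Y_0$.  This gives (1), and it gives (2) by \cite[Lemma~1]{Lipman69}: a module whose first nonzero Fitting ideal is invertible is locally free modulo torsion.  For $f, g \in J$ we have
\begin{equation*}
  \theta(g/f) = \theta(g)/f - (g/f) \cdot \theta(f)/f ,
\end{equation*}
so $\theta$ preserves the charts $R[J/f]$ of the blow-up.  Now (3) follows from Seidenberg's results.  \qed

We fix a component of $D$ and denote by $O$ the local ring of $Y_0$ at its generic point.  This is a discrete valuation ring.  If $t$ is a uniformizer, then
\begin{equation} \label{eqn:tangent}
  \theta(O) \subset O \quad \text{and} \quad \theta(t) \in tO \qquad \text{for all $\theta \in T$.}
\end{equation}

\section{Generators}
\label{sec:generators}

Our first result says that the inequality~\eqref{eqn:upper} is never far from an equality.

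\begin{theorem} \label{thm:spread}
  If $M \subset T$ is a submodule of finite colength then $\ell(M) \geq d + c - 2$.
\end{theorem}

\begin{proof}
  Suppose that $\ell(M) \leq d + c - 3$.  After shrinking $X$ around $x$, we can extend $M$ to a coherent subsheaf $\cM$ of the tangent sheaf that agrees with the tangent sheaf on $X \smallsetminus Z$.  Let $W$ be the normalization of the spectrum of the Rees algebra of $\cM$, and let $F \subset W$ be the preimage of $Z$.  Then $W$ is a normal variety of dimension $2d$, and $W \smallsetminus F$ is the total space of the cotangent bundle of $X \smallsetminus Z$.  Shrinking $X$ again, we may assume that each component of $F$ dominates $Z$, so that
  \begin{equation*}
    \dim F = (d - c) + \ell(M) \leq 2d - 3 .
  \end{equation*}

  Let $\lambda$ be the tautological $1$-form on $W \smallsetminus F$.  It extends to the smooth locus of $W$ because $F$ has codimension at least $2$.  The singular locus of $W$ lies in $F$, so Flenner's theorem shows that $\lambda$ is regular on a resolution $\widetilde W$.  It follows that $\lambda$ is regular on \emph{every} smooth variety $V$ with a birational morphism to $W$.  Indeed, $\widetilde W$ is proper over $W$, so the rational map from $V$ to $\widetilde W$ is defined at all points of codimension~$1$.

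  We construct such a $V$ from the ring $O$.  Choose $\theta_1, \ldots, \theta_d \in M$ forming a basis of the free $O$-module $O \cdot M$.  There is a smooth affine variety $X'$, with a birational morphism to $X$, on which $O$ is the local ring of a prime divisor.  After shrinking $X'$ around the generic point of that divisor, every section of $\cM$ is an $\cO_{X'}$-linear combination of the $\theta_i$.  Write $\xi_i$ for $\theta_i$ regarded as an element of $\Sym_K(T \otimes_R K)$.  The normal ring $\Gamma(X', \cO_{X'})[\xi_1, \ldots, \xi_d]$ then contains the Rees algebra of $\cM$, and we obtain a birational morphism $V = X' \times \bA^d \rightarrow W$.

  Let $\alpha_1, \ldots, \alpha_d$ be the basis of $\Omega_{K/\bC}$ dual to the $\theta_i$.  On $V$ we have $\lambda = \sum \xi_i \alpha_i$.  Since $\lambda$ is regular there, each $\alpha_i$ is regular on $X'$ and so lies in $\Omega_{O/\bC}$.  By~\eqref{eqn:tangent},
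  \begin{equation*}
    dt = \sum_i \theta_i(t) \, \alpha_i \in t \, \Omega_{O/\bC} .
  \end{equation*}
  This is impossible, because $dt$ is part of a basis of $\Omega_{O/\bC}$.
\end{proof}

\begin{corollary} \label{cor:generators}
  The least number of derivations of $R$ that generate the bundle $T_U$ is either $d + c - 2$ or $d + c - 1$.  In particular, the module $T$ cannot be generated by fewer than $d + c - 2$ elements.
\end{corollary}

For the lower bound, apply the theorem to the submodule generated by the given derivations.  For the upper bound, note that $\kappa$ is infinite, so we may choose $\ell(T)$ elements of $T$ that form a homogeneous system of parameters of $\cR(T) \otimes_R \kappa$.  Their common zero locus in $\Proj \cR(T)$ is proper over $R$ and misses the closed fiber, so it is empty.  Restricting to $U$, we see that these elements generate $T_U$.  Now use~\eqref{eqn:upper}.  \qed

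\begin{remark}
  An isolated singularity of dimension $d$ thus requires at least $2d-2$ vector fields.  For $d = 2$ the surface of \cite{OpenAI} attains this bound.
\end{remark}

\section{Syzygies}
\label{sec:syzygies}

Let $M \subset T$ be a submodule of finite colength, for example $T$ itself.  Choose a minimal free resolution
\begin{equation*}
  \cdots \rightarrow F_2 \rightarrow F_1 \rightarrow F_0 \rightarrow M \rightarrow 0 ,
\end{equation*}
and for $i \geq 1$ let $S_i$ be the image of $F_i$ in $F_{i-1}$.

\begin{theorem} \label{thm:syzygies}
  For every $i \geq 1$ we have $\rank S_i \geq c - i - 1$.
\end{theorem}

The proof takes place on a resolution of singularities.  In this section, a \emph{resolution} means a projective birational morphism $Y \rightarrow \Spec R$ that is an isomorphism over $U$, such that $Y$ is regular and the reduced closed fiber $E$ is a simple normal crossings divisor.

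Choose $z_1, \ldots, z_{d-c} \in R$ lifting a transcendence basis of $\kappa$ over $\bC$, and set $k = \bC(z_1, \ldots, z_{d-c})$.  Then $R$ is the local ring of a $c$-dimensional affine $k$-variety at an isolated singular point.  We may spread $Y$, and any coherent sheaf on it, over a neighbourhood of that point, and we shall do so without changing notation.  Absolute and relative forms are related by the exact sequence
\begin{equation} \label{eqn:relative}
  0 \rightarrow \cO_Y^{\oplus (d-c)} \rightarrow \Omega^1_{Y/\bC}(\log E) \rightarrow \Omega^1_{Y/k}(\log E) \rightarrow 0 ,
\end{equation}
whose surjection preserves the residues along the components of $E$.

\subsection{A vanishing theorem}

\begin{proposition} \label{prop:vanishing}
  Let $V$ be a globally generated vector bundle of rank $r \geq 1$ on a resolution $Y$.  Then
  \begin{equation*}
    H^q_E\bigl(Y, \Omega^p_{Y/k}(\log E) \otimes V^\vee\bigr) = 0 \qquad \text{for $p + q \leq c - r$.}
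  \end{equation*}
\end{proposition}

All forms in this proof are relative to $k$.  For a vector bundle $\cG$ on $Y$, the module $H^q_E(Y, \cG)$ is Matlis dual to the completion of $H^{c-q}(Y, \cG^\vee \otimes \Omega^c_Y)$; see \cite[Appendix~A]{GKK}.  It is therefore enough to prove that
\begin{equation} \label{eqn:dual}
  H^j\bigl(Y, \Omega^a_Y(\log E)(-E) \otimes V\bigr) = 0 \qquad \text{for $a + j \geq c + r$.}
\end{equation}

Let $\rho : P \rightarrow Y$ be the projective bundle $\Proj \Sym V$, of dimension $n = c + r - 1$.  Set $L = \cO_P(1)$ and $E_P = \rho^{-1} E$, and abbreviate
\begin{equation*}
  \cG^a = \Omega^a_P(\log E_P)(-E_P) \otimes L .
\end{equation*}
The bundle $\Omega^a_P(\log E_P)$ has a filtration with quotients $\rho^\ast \Omega^{a-b}_Y(\log E) \otimes \Omega^b_{P/Y}$.  On a projective space, $\Omega^b(1)$ has no cohomology when $b > 0$.  Hence
\begin{equation*}
  R\rho_\ast \cG^a = \Omega^a_Y(\log E)(-E) \otimes V ,
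\end{equation*}
and~\eqref{eqn:dual} says that $H^j(P, \cG^a) = 0$ for $a + j > n$.

Let $Q$ be the relative spectrum of $\bigoplus_{m \geq 0} L^m$ over $P$.  Let $\Delta \subset Q$ be the union of the zero section and the preimage of $E$, which is a simple normal crossings divisor.  Since $L$ is globally generated, the map $Q \rightarrow Q_0 = \Spec \Gamma(Q, \cO_Q)$ is projective.  Over $U$ it is the blow-up of the zero section in $\Spec \Sym V$.  The divisor $\Delta$ is the preimage of a closed subset of $Q_0$, namely the union of the fiber over $\fm$ and the locus where all functions of positive degree vanish.  The map is an isomorphism away from that subset.  Steenbrink's theorem now gives
\begin{equation} \label{eqn:cone}
  H^j\bigl(Q, \Omega^b_Q(\log \Delta)(-\Delta)\bigr) = 0 \qquad \text{for $b + j > n + 1$.}
\end{equation}

The direct image of $\Omega^b_Q(\log \Delta)(-\Delta)$ on $P$ is graded by the scaling action on $Q$.  Let $\cA^b$ be its summand of degree $1$.  Taking residues along the zero section yields exact sequences
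\begin{equation*}
  0 \rightarrow \cG^{a+1} \rightarrow \cA^{a+1} \rightarrow \cG^a \rightarrow 0 .
\end{equation*}
If $a + j > n$ then $H^j(P, \cA^{a+1}) = 0$ by~\eqref{eqn:cone}, so $H^j(P, \cG^a)$ injects into $H^{j+1}(P, \cG^{a+1})$.  As $\cG^a = 0$ for $a > n$, the proposition follows by descending induction on $a$.  \qed

In view of~\eqref{eqn:relative}, the cases $p = 0$ and $p = 1$ give
\begin{equation} \label{eqn:vanishing}
  H^q_E\bigl(Y, \Omega^1_{Y/\bC}(\log E) \otimes V^\vee\bigr) = 0 \qquad \text{for $q \leq c - r - 1$.}
\end{equation}

\subsection{Residues}

The next lemma is the residue argument of \cite{vSS}.  We include a proof because our forms will only be defined along $E$.

\begin{lemma} \label{lem:residue}
  If $c \geq 2$ then every global section of $\Omega^1_{Y/\bC}(\log E) \otimes \cO_E$ has residue zero along every component of $E$.
\end{lemma}

Pass to forms relative to $k$, and extend scalars to an algebraic closure of $k$.  The residues are then constants, because the components of $E$ are proper.  Cutting by $c - 2$ general very ample divisors, we obtain a smooth surface $\Sigma$ on which $\Gamma = \Sigma \cap E$ is a simple normal crossings curve.  Each component of $E$ contains a component of $\Gamma$.  Our section restricts to a section $\sigma$ of $\Omega^1_\Sigma(\log \Gamma) \otimes \cO_\Gamma$.  Let $r_a$ be its residue along the component $\Gamma_a$.

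Choose local equations $t_\mu$ for $\Gamma_a$ in $\Sigma$.  The restrictions of $\sigma - r_a \, dt_\mu / t_\mu$ to $\Gamma_a$ are local meromorphic $1$-forms on that curve.  Their poles are simple, and lie at the points of $\Gamma_a \cap \Gamma_b$ for $b \neq a$, where the residue is $r_b$.  On overlaps these forms differ by $r_a \, d\log(t_\nu / t_\mu)$.  The residue theorem therefore gives
\begin{equation*}
  \sum_b r_b \, (\Gamma_b \cdot \Gamma_a) = 0 \qquad \text{for all $a$.}
\end{equation*}
The curve $\Gamma$ is contracted by a proper birational map, so its intersection matrix is negative definite.  Hence all $r_b$ vanish.  \qed

\subsection{Lifting the identity}

\begin{proof}[Proof of Theorem~\ref{thm:syzygies}]
  For $i = 1$, Theorem~\ref{thm:spread} gives $\rank S_1 = \rank F_0 - d \geq c - 2$.  Suppose now that $i \geq 2$ and that $r = \rank S_i$ satisfies $r \leq c - i - 2$.  In particular $i \leq c - 2$.

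  The module $S_{i-1}$ is locally free on $U$.  By Hironaka's theorem there is a resolution $Y$ that dominates $Y_0$ and on which the first nonzero Fitting ideal of $S_{i-1}$ is invertible.  Then $S_{i-1} \otimes_R \cO_Y$ is locally free modulo torsion, so $S_i$ extends from $U$ to a subbundle $\oS \subset F_{i-1} \otimes_R \cO_Y$.  The dual of $\oS$ is globally generated.  Consider the complex of vector bundles
  \begin{equation*}
    C = \bigl[ \, \oS \rightarrow F_{i-1} \otimes_R \cO_Y \rightarrow \cdots \rightarrow F_0 \otimes_R \cO_Y \, \bigr]
  \end{equation*}
  in degrees $-i, \ldots, 0$.  Its restriction to $U$ is a resolution of $T_U$.

  Write $\Omega = \Omega^1_{Y/\bC}(\log E)$.  The hypercohomology $H^1_E(Y, \Omega \otimes C)$ has a filtration by subquotients of the groups $H^{j+1}_E(Y, \Omega \otimes C^{-j})$.  For $j < i$ these vanish by~\eqref{eqn:vanishing} with $V = \cO_Y$, since $j + 1 \leq c - 2$.  For $j = i$, either $\oS = 0$ or the group vanishes by~\eqref{eqn:vanishing} with $V = \oS^\vee$, since $i + 1 \leq c - r - 1$.  Therefore the restriction map
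  \begin{equation*}
    H^0(Y, \Omega \otimes C) \rightarrow H^0(U, \Omega^1_{U/\bC} \otimes T_U)
  \end{equation*}
  is surjective.  Let $\zeta$ be a lift of the identity of $T_U$.

  Since $Y$ dominates $Y_0$, the ring $O$ of Section~\ref{sec:notation} is the local ring of $Y$ along a component $E_0$ of $E$.  Since $i \geq 2$, the stalk of $C$ there has zeroth cohomology $M \otimes_R O$.  Thus $\zeta$ determines an element
  \begin{equation*}
    \sum_j \beta_j \otimes \theta_j \in \Omega_O \otimes_R M ,
  \end{equation*}
  where $\Omega_O$ is the stalk of $\Omega$ and the $\theta_j \in M$ are the images of a basis of $F_0$.  Over $K$ this element is the identity.  Contracting it with $dt/t$ gives
  \begin{equation*}
    \frac{dt}{t} = \sum_j \frac{\theta_j(t)}{t} \, \beta_j .
  \end{equation*}
  The coefficients lie in $O$ by~\eqref{eqn:tangent}, so some $\beta_j$ has nonzero residue along $E_0$.

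  The differential $F_1 \rightarrow F_0$ has entries in $\fm$, by minimality.  The $j$-th coordinate on $F_0$ therefore defines a map of complexes $C \rightarrow \cO_E$.  This carries $\zeta$ to a global section of $\Omega \otimes \cO_E$ that agrees with $\beta_j$ at the generic point of $E_0$.  Its residue there is nonzero, contradicting Lemma~\ref{lem:residue}.
\end{proof}

Since $\rank F_i = \rank S_i + \rank S_{i+1}$, we obtain lower bounds on the Betti numbers.

\begin{corollary}
  For $1 \leq i \leq c - 2$, the $i$-th Betti number of $T$ is at least $2(c - i) - 3$.
\end{corollary}

\section{Differential operators}
\label{sec:operators}

Assume in this section that $R$ is normal, so that $c \geq 2$ and $R = \Gamma(U, \cO_U)$.  Let $\Diff(R)$ be the ring of $\bC$-linear differential operators on $R$, and let $\Delta(R)$ be the subring generated by $R$ and $T$.  Nakai's conjecture asserts that these two rings are different.

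\begin{theorem} \label{thm:operators}
  The ring $\Diff(R)$ is finitely generated as a right $\Delta(R)$-module if and only if $\ell(T) = d + c - 2$.
\end{theorem}

By Theorem~\ref{thm:spread} and~\eqref{eqn:upper}, the only other possible value of $\ell(T)$ is
\begin{equation*}
  N = d + c - 1 .
\end{equation*}
We treat the two values in turn.

\subsection{The smaller value}

\begin{proposition} \label{prop:finite}
  If $\ell(T) = N - 1$ then $\Diff(R)$ is a finitely generated right $\Delta(R)$-module.
\end{proposition}

Let $B$ be the normalization of $\cR(T)$, which is a finite $\cR(T)$-module.  The closed fiber of $\Spec B$ has codimension $2$, so
\begin{equation*}
  B = \bigoplus_{n \geq 0} \Gamma(U, \Sym^n T_U) .
\end{equation*}
Principal symbols embed the associated graded ring of $\Diff(R)$, for the filtration by order, in this algebra.  The image contains $\cR(T)$, so it is a finite $\cR(T)$-module.  Choose operators whose symbols generate it.  Every homogeneous element of $\cR(T)$ is the symbol of an element of $\Delta(R)$.  By induction on the order, the chosen operators therefore generate $\Diff(R)$ as a right $\Delta(R)$-module.  \qed

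\subsection{The larger value}

We shall produce operators with poles of arbitrarily large order along the divisor $D \subset Y_0$ of Lemma~\ref{lem:blowup}.  Write $h^q$ for the length of the $R$-module $H^q(Y_0, -)$.  For a coherent sheaf, $h^1$ is always finite, and $h^0$ is finite if the sheaf is supported on $D$.

\begin{lemma} \label{lem:growth}
  Let $\cG$ be a coherent sheaf on $Y_0$.
  \begin{enumerate}
  \item We have $h^1(\cG \otimes \Sym^m \oT) = O(m^{N-2})$ as $m \rightarrow \infty$.
  \item If $\ell(T) = N$ and $\cG$ is an invertible $\cO_D$-module, then there is an $\varepsilon > 0$ with $h^0(\cG \otimes \Sym^m \oT) \geq \varepsilon m^{N-1}$ for all large $m$.
  \end{enumerate}
\end{lemma}

Let $P$ be the projective bundle $\Proj \Sym \oT$ over $Y_0$, and let $P_0 = \Proj \cR(T)$.  Since $T$ generates $\oT$, there is a projective morphism $g : P \rightarrow P_0$ with $g^\ast \cO(1) = \cO(1)$.  It is an isomorphism over $U$, and hence is surjective.  Writing $\cG_P$ for the pullback of $\cG$, Serre vanishing gives
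\begin{equation*}
  H^q(Y_0, \cG \otimes \Sym^m \oT) = H^q\bigl(P, \cG_P(m)\bigr) = H^0\bigl(P_0, (R^q g_\ast \cG_P)(m)\bigr)
\end{equation*}
for all large $m$.

The closed fiber of $P$ has dimension $(c - 1) + (d - 1) = N - 1$.  The locus in $P_0$ over which $g$ has fibers of positive dimension lies in the closed fiber, so it has dimension at most $N - 2$.  This locus contains the support of $R^1 g_\ast \cG_P$, which proves~(1).

If $\ell(T) = N$ then the closed fiber of $P_0$ has a component of dimension $N - 1$.  The map $g$ is finite over the generic point of that component.  Under the hypothesis of~(2), the support of $\cG_P$ is the entire closed fiber of $P$, so $g_\ast \cG_P$ is nonzero at that point.  This proves~(2).  \qed

\begin{proposition} \label{prop:infinite}
  If $\ell(T) = N$ then $\Diff(R)$ is not a finitely generated right $\Delta(R)$-module.
\end{proposition}

Let $\cU_n$ be the left $\cO_{Y_0}$-submodule of the constant sheaf $\Diff(K)$ generated by all products of at most $n$ elements of $T$.  Locally on $Y_0$, choose a basis $\theta_1, \ldots, \theta_d$ of $\oT$ consisting of elements of $T$.  The $\theta_i$ preserve $\cO_{Y_0}$, and their commutators lie in $\oT$.  It follows that $\cU_n$ is spanned by the ordered monomials $\theta_1^{a_1} \cdots \theta_d^{a_d}$ of degree at most $n$.  These are linearly independent over $K$, as one sees from their symbols.  Hence $\cU_n$ is locally free, and $\cU_n / \cU_{n-1} = \Sym^n \oT$.  On $U$, the sheaf $\cU_n$ consists of all differential operators of order at most $n$.

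For $j \geq 0$, set
\begin{equation*}
  \cU_n(j) = \cO_{Y_0}(jD) \cdot \cU_n , \qquad \Lambda_j = \bigcup_n H^0\bigl(Y_0, \cU_n(j)\bigr) .
\end{equation*}
Elements of $\Lambda_j$ act on $\Gamma(U, \cO_U) = R$, so $\Lambda_j \subset \Diff(R)$.  Each $\Lambda_j$ is stable under right multiplication by $R$ and by $T$.  Since $U = Y_0 \smallsetminus D$, the increasing union of the $\Lambda_j$ is $\Diff(R)$.  It will therefore suffice to show that $\Lambda_j \neq \Lambda_{j-1}$ for every $j \geq 1$.

Fix $j$ and let $\cQ_n = \cU_n(j) / \cU_n(j-1)$.  The sheaves $\cU_n(j-1)$ and $\cQ_n$ have filtrations with quotients
\begin{equation*}
  \cO_{Y_0}\bigl((j-1)D\bigr) \otimes \Sym^m \oT \qquad \text{and} \qquad \cO_D(jD) \otimes \Sym^m \oT ,
\end{equation*}
respectively, for $0 \leq m \leq n$.  In a short exact sequence, $h^1$ is subadditive and $h^0 - h^1$ is superadditive.  Summing the estimates of Lemma~\ref{lem:growth}, we find that
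\begin{equation*}
  h^1\bigl(\cU_n(j-1)\bigr) = O(n^{N-1}) \qquad \text{and} \qquad h^0(\cQ_n) \geq \varepsilon' n^N
\end{equation*}
for some $\varepsilon' > 0$ and all large $n$.  For such $n$, sufficiently large, the second map in the exact sequence
\begin{equation*}
  H^0\bigl(Y_0, \cU_n(j)\bigr) \rightarrow H^0(Y_0, \cQ_n) \rightarrow H^1\bigl(Y_0, \cU_n(j-1)\bigr)
\end{equation*}
cannot be injective.  Hence some global section of $\cU_n(j)$ is not a section of $\cU_n(j-1)$.  Expanding it in the local basis of ordered monomials shows that it is not a section of $\cU_{n'}(j-1)$ for any $n'$.  It thus lies in $\Lambda_j$ and not in $\Lambda_{j-1}$.  \qed

Propositions~\ref{prop:finite} and~\ref{prop:infinite} prove Theorem~\ref{thm:operators}.

\begin{corollary}
  Let $X$ be a normal affine complex variety of dimension $d$ whose ring of differential operators is generated by functions and derivations.  At the generic point of each codimension $c$ component of the singular locus, the module of derivations has analytic spread exactly $d + c - 2$.
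\end{corollary}

Derivations and differential operators commute with localization, so $\Diff(R) = \Delta(R)$ at such a point, and Theorem~\ref{thm:operators} applies.  \qed

\begin{remark}
  When $\ell(T) = d + c - 2$, the subvariety $F$ in the proof of Theorem~\ref{thm:spread} has codimension $2$ in $W$.  The tautological form need not extend across singularities of that codimension, which is why the argument does not exclude this value.  When $c = 2$ the value does occur, by~\cite{OpenAI}.
\end{remark}

\end{document}
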